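\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lemma}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[tw]{Remark}
\numberwithin{equation}{section}

\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\dt}{\,\frac{\mathrm{d}t}{t}}
\newcommand{\Plog}{\mathcal{P}_b^{\log}(X)}

\title[A short proof of variable Sobolev embeddings]{A short proof of the embedding theorem for variable Sobolev spaces on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alvarado, Dymek, G\'orka, and Karak proved Sobolev, Moser--Trudinger, and Morrey inequalities on balls for the Haj{\l}asz--Sobolev spaces $M^{s(\cdot),p(\cdot)}$, assuming that the exponents are log-H\"older continuous and that $\mu(B(x,r))\geq br^{Q(x)}$ for small $r$. We give a short, self-contained proof of their theorem. All three inequalities follow from one pointwise estimate, which is obtained by choosing a single point in each of a sequence of concentric balls. The argument also removes a factor from the Sobolev inequality, and it gives the global embeddings without geometric doubling and without an upper bound on the measure of balls.
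\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In the Sobolev spaces introduced by Haj{\l}asz \cite{Haj96}, the role of the derivative is played by a function $g$ satisfying $|u(x)-u(y)|\leq d(x,y)(g(x)+g(y))$. Their embedding theory asks very little of the underlying metric measure space. A lower bound $\mu(B(x,r))\geq br^Q$ gives higher integrability, exponential integrability, or H\"older continuity of $u$, according to whether $g\in L^p$ with $p<Q$, $p=Q$, or $p>Q$; see \cite[Theorem~8.7]{Haj03} and \cite[Theorem~6]{AGH20}.

Versions with variable dimension or variable integrability were studied in \cite{HHL06,AS09,Rom14}. Recently, Alvarado, Dymek, G\'orka, and Karak \cite{ADGK} allowed the smoothness $s$, the integrability $p$, and the dimension $Q$ all to vary. Their central result, \cite[Theorem~4.3]{ADGK}, establishes the three embeddings on balls. Their embeddings for Triebel--Lizorkin and Besov spaces and their global embeddings are deduced from it.

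The proofs in \cite{Haj03,AGH20,ADGK} share one scheme, as does the recent proof for constant exponents by Alvarado, Dughayshim, and Haj{\l}asz \cite{ADH}. The ball is decomposed into dyadic level sets of $g$, and a point is joined to a base level by a chain in which each new point is found near the previous one. The base level must be tuned so that the chain stays in the domain, and the resulting bounds are summed over the levels. With variable exponents this becomes long, because the exponents change along the chain and the estimates split into cases according to the signs of the levels. A different approach for constant exponents, through rearrangements, can be found in \cite{MO,Mar26}.

The aim of this paper is to prove \cite[Theorem~4.3]{ADGK} without this scheme. Normalize $g$ so that $\int g^{p}\dmu\leq1$. Then the ball $B(x,t)$ contains a point at which $g$ is at most a constant times $t^{-Q(x)/p(x)}$. It also contains $x$. We take the better of these two points at each dyadic scale and telescope, which gives
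\[
|u(x)-u(y)|\leq C\big[P(x,d(x,y))+P(y,d(x,y))\big],
\]
where
\[
P(x,r):=\int_0^r t^{s(x)}\min\big\{g(x),\,t^{-Q(x)/p(x)}\big\}\dt .
\]
Since all the balls around $x$ are concentric, they stay in the domain, and the exponents need only be compared with their values at $x$. The three embeddings correspond to the three possible behaviors of this elementary integral. There are no level sets, no base level, and no preliminary integrability argument, and the H\"older estimate is obtained directly.

The ingredients have a history. Using the lower measure bound to find a nearby point with small gradient is Haj{\l}asz's idea \cite{Haj96}, and for constant exponents a pointwise bound for $u$ by a power of $g$ is implicit in the level set estimates of \cite{Haj96,Haj03,AGH20,ADH}. Telescoping over concentric balls is standard for integral averages on doubling spaces \cite{HK00}. Splitting the scales at a radius that depends on the point goes back to Hedberg \cite{Hed72}, and it also drives a pointwise proof of the fractional Sobolev inequality attributed to Brezis; see \cite[Chapter~15]{Pon16}. Our contribution is to combine these ideas into the two-point estimate above, which involves neither averages of $u$ nor maximal functions.

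The proof yields slightly more than \cite[Theorem~4.3]{ADGK}; see Remark~\ref{compare}. It also shows that the two additional geometric hypotheses in the global embedding theorem \cite[Theorem~4.6]{ADGK} can be dropped. We do not revisit the necessity results of \cite[Section~5]{ADGK}. In the critical case we prove exponential integrability with power one, as in \cite{ADGK}; for constant exponents, the sharp power is obtained in \cite{ADH}.

The paper is organized as follows. Section~\ref{sect:prelim} contains the definitions and one standard lemma. In Section~\ref{sect:main}, we prove the pointwise estimate and the main theorem, and then record the consequences for global embeddings and for Besov and Triebel--Lizorkin spaces. No result from the literature is used in the proofs.

\section{Notation and Preliminaries}\label{sect:prelim}

This section fixes the setting, which is that of \cite{ADGK}, and records the only property of log-H\"older continuous functions that we need.

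\subsection{Metric measure spaces}
A \texttt{metric measure space} $(X,d,\mu)$ is a metric space with a Borel measure for which every open ball $B(x,r)$, $r>0$, has positive and finite measure. In particular, the complement of a null set is dense. We write $\sigma B(x,r):=B(x,\sigma r)$ and $u_B:=\fint_Bu\dmu:=\mu(B)^{-1}\int_Bu\dmu$.

\subsection{Variable exponent spaces}
For a measurable function $f$ and a measurable set $E$, let $f_E^-$ and $f_E^+$ be the essential infimum and supremum of $f$ on $E$, and let $f^\pm:=f_X^\pm$. We write $f\ll h$ if $(h-f)^->0$. The class $\mathcal P_b(X)$ consists of the positive measurable functions $p$ with $0<p^-\leq p^+<\infty$. For such $p$ and open $\Omega\subseteq X$, the space $L^{p(\cdot)}(\Omega)$ is defined by the quasi-norm
\[
\|f\|_{L^{p(\cdot)}(\Omega)}:=\inf\Big\{\lambda>0:\int_\Omega|f(x)/\lambda|^{p(x)}\dmu(x)\leq1\Big\}.
\]
Directly from this definition, for $0<\lambda\leq 1\leq A$,
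\begin{equation}\label{modular}
\begin{aligned}
\|f\|_{L^{p(\cdot)}(\Omega)}\leq\lambda\ &\Longrightarrow\ \int_\Omega|f|^p\dmu\leq\lambda^{p^-},\\
\int_\Omega|f|^p\dmu\leq A\ &\Longrightarrow\ \|f\|_{L^{p(\cdot)}(\Omega)}\leq A^{1/p^-}.
\end{aligned}
\end{equation}
The H\"older space $C^{0,\alpha(\cdot)}(X)$ consists of the continuous functions for which the norm
\[
\sup_{x\in X}|u(x)|+\sup_{x\neq y}\frac{|u(x)-u(y)|}{d(x,y)^{\alpha(x)}}
\]
is finite.

Let $s,p\in\mathcal P_b(X)$, and let $u$ be measurable and finite almost everywhere in $\Omega$. A measurable function $g\geq0$ is a \texttt{scalar $s(\cdot)$-gradient} of $u$, written $g\in\mathcal D^{s(\cdot)}(u)$, if there is a null set $N$ such that
\begin{equation}\label{grad}
|u(x)-u(y)|\leq d(x,y)^{s(x)}g(x)+d(x,y)^{s(y)}g(y)\qquad\text{for }x,y\in\Omega\setminus N.
\end{equation}
The space $\dot M^{s(\cdot),p(\cdot)}(\Omega)$ consists of those $u$ that have such a gradient in $L^{p(\cdot)}(\Omega)$. Its intersection with $L^{p(\cdot)}(\Omega)$ is $M^{s(\cdot),p(\cdot)}(\Omega)$, with the quasi-norm $\|u\|_{L^{p(\cdot)}(\Omega)}+\inf_g\|g\|_{L^{p(\cdot)}(\Omega)}$. When $g\in L^{p(\cdot)}(\Omega)$, we always enlarge $N$ so that $u$ and $g$ are finite on $\Omega\setminus N$.

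\subsection{Log-H\"older continuity}
A function $f:X\to\mathbb R$ is \texttt{log-H\"older continuous} if there is a constant $C_{\log}(f)$ such that
\[
|f(x)-f(y)|\leq\frac{C_{\log}(f)}{\log(e+1/d(x,y))}\qquad\text{for all }x\neq y.
\]
Let $\Plog$ be the class of log-H\"older continuous members of $\mathcal P_b(X)$. This class is closed under products and reciprocals, so it is the same as in \cite{ADGK}, where the condition is imposed on $1/f$. For continuous functions, essential bounds hold at every point. The following lemma is standard; compare \cite[Section~4.1]{DHHR11}.

\begin{lemma}\label{loglemma}
If $f$ is log-H\"older continuous, $0<t\leq R$, and $d(x,y)\leq t$, then
\[
t^{f(y)}\leq(e+R)^{C_{\log}(f)}\,t^{f(x)}.
\]
\end{lemma}

\begin{proof}
Considering $t\leq1$ and $t>1$ separately, we see that $|\log t|\leq\log(e+R)\log(e+1/t)$. Hence $|f(y)-f(x)|\,|\log t|\leq C_{\log}(f)\log(e+R)$.
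\end{proof}

\section{Embeddings of Variable Exponent Spaces}\label{sect:main}

We first prove the pointwise estimate and then read off the local and global embeddings. Throughout this section, $(X,d,\mu)$ is a metric measure space, $p,s,Q\in\Plog$, and there are $b\in(0,1]$ and $\delta\in(0,\infty)$ such that
\begin{equation}\label{lower}
\mu(B(x,r))\geq br^{Q(x)}\qquad\text{for all }x\in X\text{ and }r\in(0,\delta].
\end{equation}
We fix $\sigma\in(1,\infty)$ and set
\[
\alpha:=s-\frac Qp,\qquad\text{and, when }sp\ll Q,\qquad\gamma:=\frac{Qp}{Q-sp}.
\]
The function $\alpha$ is bounded and log-H\"older continuous. When $sp\ll Q$, the exponent $\gamma$ is bounded, $\gamma\geq p$, and $\alpha=-Q/\gamma$. The letter $C$ denotes positive constants that depend only on $b,\delta,\sigma,p,s,Q$ and may change from line to line.

\subsection{A pointwise estimate}
Given a function $g\geq0$ and a point $x$ with $g(x)<\infty$, define
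\[
m_x(t):=\min\big\{t^{s(x)}g(x),\,t^{\alpha(x)}\big\},\qquad P(x,r):=\int_0^rm_x(t)\dt.
\]
The quantity $P(x,r)$ is finite and non-decreasing in $r$.

\begin{prop}\label{key}
Let $B_0:=B(x_0,r_0)$ with $r_0\leq\delta/\sigma$. Suppose that $u$, $g$, and $N$ satisfy \eqref{grad} on $\sigma B_0$ and that $\int_{\sigma B_0}g^p\dmu\leq1$. Then
\begin{equation}\label{twopoint}
|u(x)-u(y)|\leq C\big[P(x,d(x,y))+P(y,d(x,y))\big]\qquad\text{for all }x,y\in B_0\setminus N.
\end{equation}
Moreover, there exists $c\in\mathbb R$ such that
\begin{equation}\label{onepoint}
|u(x)-c|\leq CP(x,2r_0)\qquad\text{for all }x\in B_0\setminus N.
\end{equation}
\end{prop}

\begin{proof}
Fix distinct $x,y\in B_0\setminus N$. Put $\theta:=1-1/\sigma$ and $t_j:=2^{-j}\theta\, d(x,y)$ for $j\geq1$. Since $t_j<\theta r_0$, we have $t_j\leq\delta$ and $B(x,t_j)\subseteq\sigma B_0$. We choose points $x_j\in B(x,t_j)\setminus N$ such that
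\begin{equation}\label{choice}
t_j^{s(x_j)}g(x_j)\leq Cm_x(t_j).
\end{equation}
If $g(x)^{p(x)}\leq t_j^{-Q(x)}$, then $m_x(t_j)=t_j^{s(x)}g(x)$, and we take $x_j:=x$. This happens for all large $j$. Otherwise $m_x(t_j)=t_j^{\alpha(x)}$. A function cannot exceed its mean almost everywhere, so by \eqref{lower} we can take $x_j\in B(x,t_j)\setminus N$ with
\[
g(x_j)^{p(x_j)}\leq\fint_{B(x,t_j)}g^p\dmu\leq b^{-1}t_j^{-Q(x)}.
\]
Lemma~\ref{loglemma}, applied to $s$ and to $-Q(x)/p(\cdot)$, then gives \eqref{choice}:
\[
t_j^{s(x_j)}g(x_j)\leq b^{-1/p^-}\,t_j^{s(x_j)-Q(x)/p(x_j)}\leq Ct_j^{\alpha(x)}.
\]
Choose points $y_j\in B(y,t_j)\setminus N$ in the same way.

We have $d(x_j,x_{j+1})\leq3t_{j+1}\leq 3t_j$ and $d(x_1,y_1)\leq2d(x,y)=4t_1/\theta$. Thus \eqref{grad} and \eqref{choice} give
\begin{align*}
|u(x_j)-u(x_{j+1})|&\leq C\big[m_x(t_j)+m_x(t_{j+1})\big],\\
|u(x_1)-u(y_1)|&\leq C\big[m_x(t_1)+m_y(t_1)\big],
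\end{align*}
and the first inequality also holds with $y$ in place of $x$. Since $x_j=x$ and $y_j=y$ for large $j$, adding these inequalities yields
\[
|u(x)-u(y)|\leq C\sum_{j\geq1}\big[m_x(t_j)+m_y(t_j)\big].
\]
For $t\in(t_j,2t_j)$ we have $m_x(t_j)\leq2^{|\alpha(x)|}m_x(t)$, and these intervals are disjoint subsets of $(0,d(x,y))$. Hence $\sum_jm_x(t_j)\leq CP(x,d(x,y))$, and likewise for $y$. This proves \eqref{twopoint}.

Let $W(x):=CP(x,2r_0)$, with the constant from \eqref{twopoint}. Then $u(y)-W(y)\leq u(x)+W(x)$ for all $x,y\in B_0\setminus N$. Therefore $c:=\sup_{B_0\setminus N}(u-W)$ lies between $u(x)-W(x)$ and $u(x)+W(x)$ for every such $x$, which is \eqref{onepoint}.
\end{proof}

It remains to evaluate the integral.

\begin{lemma}\label{integral}
If $g(x)<\infty$ and $r>0$, then
\[
P(x,r)\leq C\begin{cases}
g(x)^{p(x)/\gamma(x)}&\text{if }sp\ll Q,\\
\log\big(e+r^{Q(x)}g(x)^{p(x)}\big)&\text{if }sp=Q,\\
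r^{\alpha(x)}&\text{if }sp\gg Q.
\end{cases}
\]
\end{lemma}

\begin{proof}
We suppress the argument $x$ and may assume that $g>0$. In the first and third cases, $\alpha$ is bounded away from zero. If $sp\gg Q$, then $P\leq\int_0^rt^{\alpha-1}\,\mathrm dt=r^\alpha/\alpha$. In the other cases, split the integral at $\tau:=g^{-p/Q}$, where $\tau^sg=\tau^\alpha$, to get
\[
P\leq\frac{\tau^\alpha}{s}+\int_\tau^{\max\{\tau,r\}}t^\alpha\dt.
\]
If $sp\ll Q$, the right-hand side is at most $(1/s+1/|\alpha|)\tau^\alpha$, and $\tau^\alpha=g^{p/\gamma}$. If $sp=Q$, it equals $1/s+Q^{-1}\log\max\{1,r^Qg^p\}$.
\end{proof}

\subsection{Local Sobolev inequalities on balls}
We can now prove the main theorem.

\begin{tw}\label{main}
Let $(X,d,\mu)$ be a metric measure space, let $p,s,Q\in\Plog$, assume \eqref{lower}, and let $\sigma\in(1,\infty)$. There are positive constants $C_S$, $C_{MT}$, $C_H$, depending only on $b,\delta,\sigma,p,s,Q$, such that the following holds for every ball $B_0:=B(x_0,r_0)$ with $r_0\leq\delta/\sigma$, every $u\in\dot M^{s(\cdot),p(\cdot)}(\sigma B_0)$, and every $g\in\mathcal D^{s(\cdot)}(u)\cap L^{p(\cdot)}(\sigma B_0)$.
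\begin{enumerate}
\item[(i)] If $sp\ll Q$, then
\[
\inf_{c\in\mathbb R}\|u-c\|_{L^{\gamma(\cdot)}(B_0)}\leq C_S\|g\|_{L^{p(\cdot)}(\sigma B_0)}.
\]
\item[(ii)] If $sp=Q$ and $\|g\|_{L^{p(\cdot)}(\sigma B_0)}>0$, then $u\in L^1(B_0)$ and
\[
\fint_{B_0}\exp\left(C_{MT}\frac{|u-u_{B_0}|}{\|g\|_{L^{p(\cdot)}(\sigma B_0)}}\right)\dmu\leq(e+1)^2.
\]
\item[(iii)] If $sp\gg Q$, then $u$ agrees almost everywhere in $B_0$ with a continuous function $\tilde u$ such that
\[
|\tilde u(x)-\tilde u(y)|\leq C_H\|g\|_{L^{p(\cdot)}(\sigma B_0)}\,d(x,y)^{\alpha(x)}\qquad\text{for all }x,y\in B_0,
\]
and
\[
\|u-u_{B_0}\|_{L^\infty(B_0)}\leq C_H\,r_0^{\alpha(x_0)}\|g\|_{L^{p(\cdot)}(\sigma B_0)}.
\]
\end{enumerate}
\end{tw}

\begin{proof}
If $g=0$ almost everywhere, then $u$ is constant almost everywhere and there is nothing to prove. Otherwise, we divide $u$ and $g$ by $\|g\|_{L^{p(\cdot)}(\sigma B_0)}$ and assume that this quasi-norm equals $1$. Then $\int_{\sigma B_0}g^p\dmu\leq1$, so Proposition~\ref{key} applies. Let $c$ be as in \eqref{onepoint}.

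$(i)$ By \eqref{onepoint} and Lemma~\ref{integral}, we have $|u-c|^\gamma\leq Cg^p$ on $B_0\setminus N$. Integrate and use \eqref{modular}.

$(ii)$ For $x\in B_0$, Lemma~\ref{loglemma} and \eqref{lower} give $(2r_0)^{Q(x)}\leq Cr_0^{Q(x_0)}\leq C\mu(B_0)$. By \eqref{onepoint} and Lemma~\ref{integral}, there is therefore a constant $C_{MT}>0$ such that
\[
C_{MT}|u-c|\leq\log\big(e+\mu(B_0)g^p\big)\qquad\text{on }B_0\setminus N.
\]
Hence $\fint_{B_0}\exp(C_{MT}|u-c|)\dmu\leq e+1$. In particular $u\in L^1(B_0)$, and Jensen's inequality gives $\exp(C_{MT}|u_{B_0}-c|)\leq e+1$. Multiplying these two bounds proves $(ii)$.

$(iii)$ By \eqref{twopoint} and Lemmas~\ref{integral} and~\ref{loglemma}, for distinct $x,y\in B_0\setminus N$,
\begin{equation}\label{holder}
|u(x)-u(y)|\leq C\big[d(x,y)^{\alpha(x)}+d(x,y)^{\alpha(y)}\big]\leq Cd(x,y)^{\alpha(x)}.
\end{equation}
Since $\alpha^->0$, the function $u$ is uniformly continuous on the dense subset $B_0\setminus N$ of $B_0$. Its continuous extension $\tilde u$ satisfies the same bound on $B_0$, because $\alpha$ is continuous. Averaging over $y\in B_0$ and using Lemma~\ref{loglemma} again, we obtain $|\tilde u(x)-u_{B_0}|\leq C(2r_0)^{\alpha(x)}\leq Cr_0^{\alpha(x_0)}$ for all $x\in B_0$.
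\end{proof}

\begin{remark}\label{compare}
Theorem~\ref{main} contains \cite[Theorem~4.3]{ADGK}, which has the same hypotheses and differs in three respects. There, the right-hand side of $(i)$ carries the additional factor
\[
\big(\mu(B_0)/r_0^{Q(x_0)}\big)^{1/\gamma^-_{B_0}},
\]
which is at least $b^{1/\gamma^-}$ by \eqref{lower}. The bound in $(ii)$ is a constant depending on the data. The constant in the H\"older estimate in $(iii)$ is
\[
2^{\alpha^++1}C_H\left(\frac{\sigma\delta}{(\sigma-1)r_0}\right)^{\alpha^+},
\]
which is at least $C_H$.
\end{remark}

\subsection{Global Sobolev inequalities}
Parts $(i)$ and $(ii)$ of the next theorem are proved in \cite[Theorem~4.6]{ADGK} under the additional assumptions that $X$ is geometrically doubling and $\sup_x\mu(B(x,\delta))<\infty$. These assumptions serve to sum local inequalities over a covering. A pointwise estimate needs no covering.

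\begin{tw}\label{global}
Let $(X,d,\mu)$ be a metric measure space, let $p,s,Q\in\Plog$, and assume \eqref{lower}.
\begin{enumerate}
\item[(i)] If $sp\ll Q$, then $M^{s(\cdot),p(\cdot)}(X)\hookrightarrow L^{\gamma(\cdot)}(X)$.
\item[(ii)] If $sp=Q$, then $M^{s(\cdot),p(\cdot)}(X)\hookrightarrow L^{\beta(\cdot)}(X)$ for every $\beta\in\mathcal P_b(X)$ with $\beta\geq p$.
\item[(iii)] If $sp\gg Q$, then $M^{s(\cdot),p(\cdot)}(X)\hookrightarrow C^{0,\alpha(\cdot)}(X)$.
\end{enumerate}
\end{tw}

\begin{proof}
By homogeneity, it suffices to bound the target quasi-norm of $u$ when its $M^{s(\cdot),p(\cdot)}$ quasi-norm is less than $2^{-1/p^-}$. By \eqref{modular}, $u$ then has a gradient $g_0$ with $\int_X(|u|^p+g_0^p)\dmu\leq1$. Put $g:=\max\{|u|,g_0\}$. This is again a gradient, with an exceptional set $N$, and $\int_Xg^p\dmu\leq1$.

Let $x\in X\setminus N$, and take $B_0:=B(x,\delta/2)$ and $\sigma:=2$. Choose $y\in B_0\setminus N$ with $g(y)^{p(y)}\leq1/\mu(B_0)\leq C$. Then $|u(y)|\leq g(y)\leq C$ and $P(y,\delta)\leq\delta^{s(y)}g(y)/s(y)\leq C$. Hence \eqref{twopoint} gives
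\begin{equation}\label{globalpoint}
|u(x)|\leq C\big[1+P(x,\delta)\big]\qquad\text{for all }x\in X\setminus N.
\end{equation}

We treat $(i)$ and $(ii)$ together, setting $\beta:=\gamma$ in $(i)$ and letting $C$ depend on $\beta$. Where $g\leq1$, we have $|u|^\beta\leq g^\beta\leq g^p$. Where $g>1$, \eqref{globalpoint} and Lemma~\ref{integral} give $|u|\leq Cg^{p/\gamma}$ in $(i)$ and $|u|\leq C\log(e+g^p)$ in $(ii)$. In both cases $|u|^\beta\leq Cg^p$ almost everywhere, and \eqref{modular} completes the proof.

In $(iii)$, \eqref{globalpoint} and Lemma~\ref{integral} give $|u|\leq C$ on $X\setminus N$. Thus $|u(x)-u(y)|\leq Cd(x,y)^{\alpha(x)}$ for $x,y\in X\setminus N$ with $d(x,y)\geq\delta/2$. For $d(x,y)<\delta/2$, the same bound is \eqref{holder} on $B(x,\delta/2)$. Now extend $u$ by continuity as before.
\end{proof}

\subsection{Remarks for Besov and Triebel--Lizorkin spaces}
The passage to these spaces is the same as in \cite[Proposition~4.2]{ADGK}; we include it for completeness. A sequence $\{g_k\}_{k\in\mathbb Z}$ of non-negative measurable functions is a \texttt{vector $s(\cdot)$-gradient} of $u$ on $\Omega$ if, outside a null set, \eqref{grad} holds with $g_k$ in place of $g$ whenever $2^{-k-1}\leq d(x,y)<2^{-k}$.

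Let $q:X\to(0,\infty]$ be measurable with $q^->0$. The Triebel--Lizorkin space $\dot M^{s(\cdot)}_{p(\cdot),q(\cdot)}$ measures vector gradients in $L^{p(\cdot)}(\ell^{q(\cdot)})$, that is, by the $L^{p(\cdot)}$ quasi-norm of $x\mapsto\|\{g_k(x)\}\|_{\ell^{q(x)}}$. The Besov space $\dot N^{s(\cdot)}_{p(\cdot),q(\cdot)}$ measures them in $\ell^{q(\cdot)}(L^{p(\cdot)})$, whose quasi-norm is $\inf\{a>0:\sum_k\Lambda(g_k/a)\leq1\}$, where
\[
\Lambda(f):=\inf\Big\{\lambda>0:\int_\Omega f^p\lambda^{-p/q}\dmu\leq1\Big\}.
\]
The inhomogeneous spaces are the intersections with $L^{p(\cdot)}$.

\begin{lemma}\label{vector}
Let $\{g_k\}$ be a vector $s(\cdot)$-gradient of $u$ on $\Omega$, where $s$ need only belong to $\mathcal P_b(X)$.
\begin{enumerate}
\item[(i)] The function $g:=\sup_kg_k$ is a scalar $s(\cdot)$-gradient of $u$, and $\|g\|_{L^{p(\cdot)}}\leq\|\{g_k\}\|_{L^{p(\cdot)}(\ell^{q(\cdot)})}$. If $q\leq p$, then also $\|g\|_{L^{p(\cdot)}}\leq\|\{g_k\}\|_{\ell^{q(\cdot)}(L^{p(\cdot)})}$.
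\item[(ii)] Let $\varepsilon\in\mathcal P_b(X)$ with $\varepsilon\ll s$, and put $h:=\sup\{2^{-k(s-\varepsilon)}g_k:2^{-k}\leq4\delta\}$. Outside a null set, \eqref{grad} holds with $\varepsilon,h$ in place of $s,g$ whenever $d(x,y)<2\delta$. Moreover, $\|h\|_{L^{p(\cdot)}}\leq C\|\{g_k\}\|_{\ell^{q(\cdot)}(L^{p(\cdot)})}$, where $C$ depends only on $p,s,\varepsilon,\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The gradient inequalities and the first bound in $(i)$ follow directly from the definitions. For the other two bounds, we may assume by homogeneity that $\sum_k\Lambda(g_k)\leq1$. Then $\int_\Omega g_k^p\lambda^{-p/q}\dmu\leq1$ for all $\lambda>\Lambda(g_k)$, and letting $\lambda\downarrow1$ gives $\int_\Omega g_k^p\dmu\leq1$. Hence
\[
\int_\Omega h^p\dmu\leq\sum_{k:\,2^{-k}\leq4\delta}\big\|2^{-k(s-\varepsilon)p}\big\|_{L^\infty}\leq C.
\]
If $q\leq p$, then $\lambda^{-p/q}\geq\lambda^{-1}$ for $\lambda\leq1$, so $\int_\Omega g_k^p\dmu\leq\Lambda(g_k)$. Summing over $k$ gives $\int_\Omega g^p\dmu\leq1$.
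\end{proof}

By part $(i)$, Theorems~\ref{main} and~\ref{global} hold for the Triebel--Lizorkin spaces with any $q$, and for the Besov spaces with $q\leq p$. By part $(ii)$, they hold for the Besov spaces with any $q$ if $s$ is replaced, in the three cases and in $\alpha$ and $\gamma$, by any $\varepsilon\in\Plog$ with $\varepsilon\ll s$. Indeed, $h$ is a scalar $\varepsilon(\cdot)$-gradient of $u$ when $\Omega=\sigma B_0$, and $\max\{h,(2\delta)^{-\varepsilon}|u|\}$ is one when $\Omega=X$.

\end{document}
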